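\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{On Periodic Replacements in Factorizations of Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A factorization $G=A\oplus B$ of a finite abelian group is a pair of subsets such that each element of $G$ is uniquely a sum $a+b$ with $a\in A$ and $b\in B$. A problem going back to Fuchs and Sands asks whether one of the two factors can always be replaced by a periodic set, that is, whether every finite abelian group has the demi-Haj\'os property. We show that the answer is negative. For every prime $p$ there are counterexamples among the abelian $p$-groups of each rank $n\geq p^2-1$. In particular, $\Z_{256}^{\,3}$ has a factorization, with a factor of size $32$, in which neither factor has a periodic replacement. A second construction, using six primes, gives a counterexample of rank two. This rank is the least possible unless the Coven--Meyerowitz conjecture is false.
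\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a nontrivial finite abelian group, written additively. Subsets $A$ and $B$ form a \textit{factorization} $G=A\oplus B$ if every element of $G$ has exactly one representation $a+b$ with $a\in A$ and $b\in B$. Each factor is then called a \textit{tile}, and a \textit{complement} of the other. A set $A'$ is a \textit{replacement} for $A$ if also $G=A'\oplus B$, and similarly for $B$. A nonempty set $X$ is \textit{periodic} if $X+h=X$ for some $h\neq0$, and such an $h$ is a \textit{period}. The \textit{rank} of $G$ is the least size of a generating set.

The group $G$ has the \textit{Haj\'os property} if every factorization has a periodic factor. It has the \textit{demi-Haj\'os property} if, in every factorization, some factor is periodic or has a periodic complement~\cite{BPPS}. A periodic factor is itself a periodic complement of the other factor, so the second property says exactly that some factor has a periodic replacement. This paper answers the following question.

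\begin{quote}
\textit{In a factorization of a finite abelian group, can one of the two factors always be replaced by a periodic set?}
\end{quote}

Factorizations came to prominence through Haj\'os's proof~\cite{Haj41} of Minkowski's conjecture on lattice tilings by cubes. They also describe tilings of the integers~\cite{CM,LL} and give constructions of perfect codes~\cite{Kro}; a general reference is the book of Szab\'o and Sands~\cite{SS}. Periodic factors matter because they permit induction: if one factor has period $h$, then the factorization descends to $G/\gen{h}$.

Few groups have the Haj\'os property, and their classification was completed by Sands~\cite{Sa62}. Haj\'os~\cite{Haj50} proposed a weaker condition. A factorization is \textit{quasi-periodic} if one factor, say $B$, has a partition into sets $B_h$, indexed by a nontrivial subgroup $H$, with $A+B_h=A+B_0+h$ for all $h\in H$. In that case $B_0+H$ is a periodic replacement for $B$. Sands~\cite{Sa74} found a factorization of $\Z_{25}\times\Z_5$ that is not quasi-periodic. The question above, which goes back to Fuchs and Sands, asks whether at least the periodic replacement always exists. It is recorded as an open problem by Banakh, Petrenko, Protasov and Slobodianiuk~\cite[Section~4]{BPPS}.

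The closest earlier work is that of Fan and Zhang~\cite{FZ} on the one-sided version, which requires every nonperiodic tile to have a periodic complement. They show that this fails in many groups, and they determine the cyclic groups in which it holds. A one-sided failure does not settle our question, because the other factor may still have a periodic complement. For example, $\Z_{72}$ fails the one-sided condition by~\cite[Theorem~1.1]{FZ}, yet it has the demi-Haj\'os property (Remark~\ref{rem:cyclic}).

We prove that the answer is negative for every prime.

\begin{thm}[see Theorem~\ref{thm:p}]
Let $p$ be a prime, $n\geq p^2-1$ and $m\geq 2n+2$. Then $\Z_{p^m}^{\,n}$ has a factorization in which neither factor has a periodic replacement. In particular, $\Z_{256}^{\,3}$ does not have the demi-Haj\'os property.
\end{thm}

When several primes are allowed, two generators suffice.

\begin{thm}[see Theorem~\ref{thm:two}]
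Let $N=2\cdot3\cdot5\cdot7\cdot11\cdot13$ and $m\geq6$. Then $\Z_{N^m}^{\,2}$ has a factorization in which neither factor has a periodic replacement.
\end{thm}

In Section~\ref{sec:red} we reduce the problem to the construction of a single tile with two properties, both expressed through differences (Proposition~\ref{prop:red}). Section~\ref{sec:p} gives such tiles in $p$-groups, and Section~\ref{sec:two} gives one in rank two. In both cases the tile is an explicit union of cosets, and its complements come from level sets of maps that are not homomorphisms. The only outside result needed for the two theorems is the Erd\H{o}s--Ginzburg--Ziv theorem. Section~\ref{sec:remarks} discusses the classes of groups that remain undecided here.

\section{Complements, Forbidden Differences, and Rigid Tiles}\label{sec:red}

We use two elementary facts throughout. First,
\begin{equation}\label{eq:diff}
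G=A\oplus B\quad\Longleftrightarrow\quad |A||B|=|G|\ \text{ and }\ (A-A)\cap(B-B)=\{0\}.
\end{equation}
Second, the periods of a set together with $0$ form a subgroup, so a periodic set has a period of prime order.

\begin{defn}
Let $B\subseteq G$. A nonzero element of $G$ is \textit{forbidden} (for $B$) if it lies in $A-A$ for some complement $A$ of $B$.
\end{defn}

Our source of forbidden elements is the following standard observation. The maps in it are the kaleidoscopic colourings studied in~\cite{BPPS}.

\begin{lem}\label{lem:colour}
Let $\Phi$ be a map from $G$ to a set of size $|B|$ that is injective on every translate of $B$. Then $B$ is a tile, and $g-g'$ is forbidden whenever $g\neq g'$ and $\Phi(g)=\Phi(g')$.
\end{lem}

\begin{proof}
A level set $T$ of $\Phi$ meets every translate of $B$ exactly once. Hence every element of $G$ is uniquely of the form $t-b$ with $t\in T$ and $b\in B$. Thus $-T$ is a complement of $B$, and its difference set is $T-T$.
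\end{proof}

\begin{defn}\label{defn:rigid}
A tile $B$ of $G$ is \textit{rigid} if
\begin{itemize}
\item[(R1)] every element of prime order in $G$ lies in $B-B$;
\item[(R2)] for every periodic set $X\subseteq G$ with $|X|=|B|$, the set $X-X$ contains a forbidden element.
\end{itemize}
\end{defn}

By~\eqref{eq:diff}, condition (R1) prevents $B$ from having a periodic complement. Condition (R2) says that each periodic candidate to replace $B$ fails against \emph{some} complement of $B$. To obtain one complement against which all candidates fail, we place different complements in different cosets of $G$ inside a larger group. Layering of this kind was used by Kolountzakis and Matolcsi~\cite{KM} to construct tiles without spectra. The use of a larger group with no new elements of prime order is familiar from Sands's example~\cite{Sa74}.

\begin{prop}\label{prop:red}
Let $B$ be a rigid tile of $G$, where $|G|\geq 2^{12}$ and $|B|^2\leq|G|$. Let $\Gamma\geq G$ be a finite abelian group with $|\Gamma|\geq|G|^2$, all of whose elements of prime order lie in $G$. Then there is a factorization $\Gamma=A\oplus B$ in which neither factor has a periodic replacement.
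\end{prop}

\begin{proof}
Put $r=|\Gamma/G|\geq|G|$. There are fewer than $r$ forbidden elements. We may therefore assign to each coset $x\in\Gamma/G$ a complement $T_x$ of $B$ in $G$, in such a way that every forbidden element lies in some $T_x-T_x$. Choose elements $\gamma_x\in x$ independently and uniformly at random, and let
\[
A_x=T_x+\gamma_x,\qquad A=\bigcup_{x\in\Gamma/G}A_x .
\]
Since $A_x\oplus B$ is the coset $x$, we have $\Gamma=A\oplus B$. Moreover, $A-A$ contains every forbidden element.

\smallskip
\noindent\textit{Claim: For some choice of the $\gamma_x$ we have $\Gamma\setminus G\subseteq A-A$.}

Fix $z\in\Gamma\setminus G$. Translation by $z$ permutes $\Gamma/G$ in cycles of length at least $2$, so there are at least $r/3$ disjoint pairs of the form $\{x,x+z\}$. A given element of the coset $x+z$ lies in $A_{x+z}$ with probability $1/|B|$. Hence $z\in A_{x+z}-A_x$ with probability at least $1/|B|\geq r^{-1/2}$, and these events are independent for disjoint pairs. As $|\Gamma|\leq r^2$, the probability that some $z\in\Gamma\setminus G$ lies outside $A-A$ is at most $r^2\exp(-\sqrt r/3)$. This is less than $1$ for $r\geq2^{12}$, which proves the Claim.

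\smallskip
Fix such a choice. A periodic replacement $A'$ for $A$ would have a period of prime order. By (R1) this period would lie in $(A'-A')\cap(B-B)$, contrary to~\eqref{eq:diff}.

Now let $X$ be a replacement for $B$. By~\eqref{eq:diff} and the Claim, $X$ lies in one coset of $G$, and after a translation $X\subseteq G$. Also $|X|=|B|$, and $X-X$ contains no forbidden element. By (R2), $X$ is not periodic.
\end{proof}

\section{Counterexamples of Prime-Power Order}\label{sec:p}

In this section $p$ is a prime, $k=p^2-1$, $n\geq k$, $q=p^{n+1}$, and
\[
G=\Z_q^{\,k}\times\Z_p^{\,n-k},\qquad |G|=p^{np^2}.
\]
Let $e_1,\ldots,e_n$ be the standard generators. Put $s_i=p^ne_i$ for $i\leq k$ and $s_i=e_i$ for $i>k$. Then $S=\gen{s_1,\ldots,s_n}$ has order $p^n$ and contains every element of order $p$. For $g\in G$ we write $\bar g=(\bar g_1,\ldots,\bar g_k)\in\F_p^{\,k}$ for the first $k$ coordinates of $g$ reduced modulo $p$. Finally, let $I=\{0,1,\ldots,k\}$, a set of size $p^2$.

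\subsection*{The tile and its complements}

\begin{defn}\label{defn:Bp}
Let $B_0=S$, let $B_i=\{xe_i: x\equiv1\pmod p\}$ for $1\leq i\leq k$, and let
\[
B=\bigcup_{i\in I}B_i .
\]
\end{defn}

The sets $B_i$ are pairwise disjoint and have $p^n$ elements each, so $|B|=p^{n+2}$.

We shall map these $p^2$ sets onto the members of a partition of a vector space into affine subspaces. Let $V$ be the $\F_p$-space with basis $u,v,t_1,\ldots,t_n$, so that $|V|=|B|$. Call $\psi:I\to\F_p$ \textit{balanced} if each of its fibres has $p$ elements.

\begin{defn}
A \textit{frame} $(l,\psi,J)$ consists of an index $l\in\{1,\ldots,n\}$, a balanced map $\psi$ with $\psi(0)=0$, and a set $J$ which is either empty or a fibre of $\psi$ containing neither $0$ nor $l$.
\end{defn}

Given a frame, choose $\nu:I\to\F_p$ bijective on each fibre of $\psi$, with $\nu(0)=0$. Put
\[
M=\gen{t_1,\ldots,t_n},\qquad M'=\gen{v,\ t_j\ (j\neq l)},
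\]
and for $i\in I$ define
\[
(c_i,M_i)=
\begin{cases}
(\psi(i)u+\nu(i)v,\ M), & i\notin J,\\
(\psi(i)u+\nu(i)t_l,\ M'), & i\in J.
\end{cases}
\]
For each $\alpha\in\F_p$, the $p$ cosets $c_i+M_i$ with $\psi(i)=\alpha$ partition the affine hyperplane $\alpha u+M+M'$. Hence
\begin{equation}\label{eq:part}
\text{the cosets } c_i+M_i\ (i\in I) \text{ partition } V,\qquad c_0+M_0=M .
\end{equation}
Since $l\notin J$, we also have $t_i\in M_i$ for $1\leq i\leq k$.

For $1\leq i\leq k$, call a map $\phi_i:\Z_q\to V$ \textit{admissible} if
\begin{itemize}
\item $\phi_i(0)=0$, and $\phi_i(x+p^n)=\phi_i(x)+t_i$ for all $x$;
\item $\phi_i$ maps each class $x+p\Z_q$ bijectively onto $xc_i+M_i$.
\end{itemize}
To construct such a map, treat the $p$ classes separately. Match the cosets of $\gen{p^n}$ in $x+p\Z_q$ with the cosets of $\gen{t_i}$ in $xc_i+M_i$ in any way, and choose the image of one element of each coset. The only restriction is that $0\mapsto0$. In particular, a single value $\phi_i(x)$ can be prescribed as follows:
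\begin{itemize}
\item[(A1)] if $p\nmid x$, it may be any element of $xc_i+M_i$;
\item[(A2)] if $p\mid x$ and $p^n\nmid x$, it may be any element of $M_i\setminus\gen{t_i}$.
\end{itemize}
Given admissible maps $\phi_1,\ldots,\phi_k$, define $\Phi:G\to V$ by
\[
\Phi(g)=\sum_{i\leq k}\phi_i(g_i)+\sum_{i>k}g_it_i .
\]
Then $\Phi(0)=0$, and for $\varepsilon_1,\ldots,\varepsilon_n\in\F_p$ we have
\begin{equation}\label{eq:socle}
\Phi\Bigl(g+\sum_i\varepsilon_is_i\Bigr)=\Phi(g)+\sum_i\varepsilon_it_i .
\end{equation}

\begin{lem}\label{lem:inj}
For every frame and every choice of admissible maps, $\Phi$ is injective on each translate of $B$. In particular, $B$ is a tile.
\end{lem}

\begin{proof}
Let $g\in G$. By~\eqref{eq:socle}, $\Phi$ maps $g+B_0$ bijectively onto $\Phi(g)+M$. For $i\geq1$, only the $i$-th coordinate varies on $g+B_i$, and it runs through $g_i+1+p\Z_q$. Since $\phi_i(g_i)\in g_ic_i+M_i$, the map $\Phi$ takes $g+B_i$ bijectively onto
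\[
\Phi(g)-\phi_i(g_i)+(g_i+1)c_i+M_i=\Phi(g)+c_i+M_i .
\]
These images are pairwise disjoint by~\eqref{eq:part}. The last assertion follows from Lemma~\ref{lem:colour}.
\end{proof}

\subsection*{Forbidden differences}

\begin{lem}\label{lem:spread}
Let $X\subseteq G$ have $|B|$ elements and no forbidden difference. Then $\bar X=\{\bar g:g\in X\}$ has at least $p^2$ elements.
\end{lem}

\begin{proof}
Take a frame with $J=\emptyset$. Then $\Phi(g)\in\sum_{i=1}^k\bar g_ic_i+M$, so $\Phi$ takes at most $p^n$ values on the elements with a given reduction $\bar g$. By Lemmas~\ref{lem:colour} and~\ref{lem:inj}, $\Phi$ is injective on $X$. Hence $p^{n+2}=|X|\leq p^n|\bar X|$.
\end{proof}

The next lemma is the step that rules out periods. If $z$ is a difference of a set with period $h$, then so is every element of $z+\gen h$.

\begin{lem}\label{lem:shift}
Let $(l,\psi,J)$ be a frame, and let $h=\sum_i\varepsilon_is_i$ with $\varepsilon_l\neq0$. Suppose that $z\in G$ satisfies
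\[
\sum_{i=1}^k\psi(i)\bar z_i=0,\qquad \bar z_j\neq0\ \text{ for some } j\in J .
\]
Then $z+\gen h$ contains a forbidden element.
\end{lem}

\begin{proof}
Choose any admissible maps. The first hypothesis says that the coefficient of $u$ in $\Phi(z)$ is zero. By~\eqref{eq:socle}, and since $\varepsilon_l\neq0$, there is $z'\in z+\gen h$ for which the coefficients of both $u$ and $t_l$ in $\Phi(z')$ are zero. Thus $\Phi(z')\in M'=M_j$. We have $p\nmid z'_j$, so by (A1) we may replace $\phi_j$ by an admissible map whose value at $z'_j$ is $\phi_j(z'_j)-\Phi(z')$. The new map $\Phi$ satisfies $\Phi(z')=0=\Phi(0)$. As $z'\neq0$, it is forbidden by Lemmas~\ref{lem:colour} and~\ref{lem:inj}.
\end{proof}

For odd $p$ we obtain a suitable frame from the theorem of Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ}: \textit{every sequence of $2p-1$ elements of $\F_p$ has $p$ terms whose sum is zero.}

\begin{lem}\label{lem:egz}
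Let $p$ be odd and $1\leq a\leq k$. Let $w\in\F_p^{\,I}$ be nonzero, with $\sum_{i\in I}w_i=0$ and $w_0=w_a$. Then there are a balanced map $\psi$ with $\psi(0)=0$ and $\sum_{i\in I}\psi(i)w_i=0$, and a fibre $J$ of $\psi$ which contains neither $0$ nor $a$ and on which $w$ is not identically zero.
\end{lem}

\begin{proof}
Adding a constant to $\psi$ changes neither its fibres nor $\sum\psi(i)w_i$, so we may ignore the condition $\psi(0)=0$.

Apply the Erd\H{o}s--Ginzburg--Ziv theorem $p-1$ times to find $p-1$ disjoint $p$-subsets of $I$, on each of which $w$ sums to zero. The remaining $p$ indices form another such set. Labelling these $p$ sets by the elements of $\F_p$ gives a balanced map $\psi$ with $\sum\psi(i)w_i=0$. Put $\alpha=\psi(0)$ and $\beta=\psi(a)$. We are done unless
\[
w_i=0\quad\text{whenever}\quad\psi(i)\notin\{\alpha,\beta\}.
\]

In that case choose $\gamma\notin\{\alpha,\beta\}$, and put $\delta=\alpha+\beta-\gamma$, which also lies outside $\{\alpha,\beta\}$. Take distinct indices $i,i'$ with $\psi(i)=\gamma$ and $\psi(i')=\delta$, so that $w_i=w_{i'}=0$. Exchange the values of $\psi$ at $0$ and $i$, and also its values at $a$ and $i'$. The map remains balanced, and $\sum\psi(i)w_i$ changes by $w_0(\gamma-\alpha)+w_a(\delta-\beta)=0$.

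There is an index $j\notin\{0,a\}$ with $w_j\neq0$, since otherwise $2w_0=0$ and $w=0$. Its label is still $\alpha$ or $\beta$, whereas $0$ and $a$ now have the labels $\gamma$ and $\delta$. Let $J$ be the fibre containing $j$.
\end{proof}

For $p=2$ we use two further families of forbidden elements instead.

\begin{lem}\label{lem:binary}
Let $p=2$ and $\{a,b,c\}=\{1,2,3\}$. An element $z\in G$ is forbidden in each of the following cases:
\begin{itemize}
\item[(i)] $\bar z=\bar e_a+\bar e_b$ and $z_c\neq0$;
\item[(ii)] $\bar z=\bar e_a$ and $z_b\notin\{0,2^n\}$.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to find a frame and admissible maps with $\Phi(z)=0$. In both cases we take $\psi$ to be the indicator function of $J$, and the coefficient of $u$ in $\Phi(z)$ is then zero.

(i) Take $l=c$ and $J=\{a,b\}$. The coefficient of $t_c$ in $\phi_a(z_a)+\phi_b(z_b)$ is $\nu(a)+\nu(b)=1$. If $z_c=2^n$, then $\phi_c(z_c)=t_c$. Otherwise (A2) allows us to prescribe $\phi_c(z_c)=t_c+t_a$. In either case the coefficient of $t_c$ in $\Phi(z)$ is zero, so $\Phi(z)\in M'=M_a$. By (A1) we can change $\phi_a$ so that $\Phi(z)=0$.

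(ii) Take $l=a$ and $J=\{b,c\}$. By (A2) we may prescribe $\phi_b(z_b)$ to be either $v$ or $t_c$. One of these choices makes the coefficient of $v$ in $\Phi(z)$ zero, and then $\Phi(z)\in M=M_a$. Again (A1) lets us change $\phi_a$ so that $\Phi(z)=0$.
\end{proof}

\begin{prop}\label{prop:rigidp}
The tile $B$ of Definition~\ref{defn:Bp} is rigid.
\end{prop}

\begin{proof}
Condition (R1) holds because $S\subseteq B$. Suppose, contrary to (R2), that $X\subseteq G$ has $|B|$ elements, no forbidden difference, and a period $h=\sum\varepsilon_is_i$ of order $p$. Choose $l$ with $\varepsilon_l\neq0$. Put $a=l$ if $l\leq k$, and $a=1$ otherwise. In either case, a subset of $I$ that does not contain $a$ does not contain $l$. By Lemma~\ref{lem:spread}, $|\bar X|\geq p^2$.

\smallskip
\noindent\textit{Case $p$ odd.} For $g\in G$ put $\bar g_0=-(\bar g_1+\cdots+\bar g_k)$. The linear form $\bar g_0-\bar g_a$ cannot be injective on $\bar X$, so some $z\in X-X$ has $\bar z\neq0$ and $\bar z_0=\bar z_a$. Apply Lemma~\ref{lem:egz} to $w=(\bar z_i)_{i\in I}$. It provides a frame $(l,\psi,J)$ for which $z$ satisfies the hypotheses of Lemma~\ref{lem:shift}. Hence $z+\gen h\subseteq X-X$ contains a forbidden element, a contradiction.

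\smallskip
\noindent\textit{Case $p=2$.} Write $\{1,2,3\}=\{a,b,c\}$. By Lemma~\ref{lem:shift} with $J=\{b,c\}$, no $z\in X-X$ has $\bar z_b=\bar z_c=1$. The projection of $\bar X$ to the coordinates $b,c$ therefore has at most two elements, and these differ in only one coordinate. As $|\bar X|\geq4$, after possibly interchanging $b$ and $c$, the set $\bar X$ is a coset of $\gen{\bar e_a,\bar e_b}$.

Fix $\xi\in\bar X$ and let $F=\{g\in X:\bar g=\xi\}$. Compare the elements of $F$ with a fixed element of $X$ whose reduction is $\xi+\bar e_a+\bar e_b$. Lemma~\ref{lem:binary}(i) shows that $g_c$ is constant on $F$. In the same way, using the reductions $\xi+\bar e_a$ and $\xi+\bar e_b$, Lemma~\ref{lem:binary}(ii) shows that each of $g_b$ and $g_a$ takes at most two values on $F$. The other $n-3$ coordinates lie in $\Z_2$, so $|F|\leq2^{n-1}$. It follows that $|X|\leq2^{n+1}<|B|$, a contradiction.
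\end{proof}

\begin{thm}\label{thm:p}
Let $p$ be a prime, and let $\Gamma$ be a finite abelian $p$-group of rank $n\geq p^2-1$. Suppose that $\Gamma$ has a subgroup isomorphic to $\Z_{p^{n+1}}^{\,p^2-1}$ and that $|\Gamma|\geq p^{2np^2}$. Then there is a factorization $\Gamma=A\oplus B$, with $|B|=p^{n+2}$, in which neither factor has a periodic replacement.

This applies to $\Z_{p^m}^{\,n}$ whenever $m\geq2n+2$. In particular, it applies to $\Z_{256}^{\,3}$, with $|B|=32$.
\end{thm}

\begin{proof}
The given subgroup and the elements of order $p$ together generate a subgroup $G\cong\Z_q^{\,k}\times\Z_p^{\,n-k}$ of $\Gamma$. We have $|G|=p^{np^2}\geq2^{12}$, $|B|^2=p^{2n+4}\leq|G|$ and $|\Gamma|\geq|G|^2$. Propositions~\ref{prop:red} and~\ref{prop:rigidp} now give the factorization. For the last assertion, note that $m\geq2n+2\geq2p^2$.
\end{proof}

\begin{rem}
If $H$ is any finite abelian $p$-group, then Theorem~\ref{thm:p} applies to $H\times\Z_{p^m}^{\,p^2-1}$ for all large $m$. Thus every finite abelian $p$-group is a direct factor of one without the demi-Haj\'os property.
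\end{rem}

\section{A Counterexample of Rank Two}\label{sec:two}

In this section the indices $i,j$ range over $\{0,1,2\}$ and are read modulo $3$. Let
\[
(\ell_0,m_0)=(2,7),\qquad(\ell_1,m_1)=(3,13),\qquad(\ell_2,m_2)=(5,11).
\]
These are six distinct primes, and $m_j\equiv1\pmod{\ell_j}$. Put $n_j=\ell_jm_j$ and $N=n_0n_1n_2=30030$. By the Chinese remainder theorem,
\[
G=\Z_{N^3}^{\,2}=G_0\oplus G_1\oplus G_2,\qquad G_j=\Z_{n_j^3}^{\,2}.
\]
We write $g_j$ for the component of $g$ in $G_j$, and $x(g),y(g)\in\Z_N$ for the two coordinates of $g$ reduced modulo $N$. The kernel of $g\mapsto(x(g),y(g))$ is $U=NG$.

We use three subgroups of $G_j$, each of order $n_j^2$:
\[
S_j=n_j^2G_j,\qquad L_j'=\gen{(n_j,0)},\qquad L_j''=\gen{(0,n_j)}.
\]
Note that $L_j'\cap L_j''=\{0\}$. Writing both coordinates in base $n_j$, define $\pi_j:G_j\to\Z_{n_j}^{\,2}$ by
\[
\pi_j\bigl(a_0+a_1n_j+a_2n_j^2,\ b_0+b_1n_j+b_2n_j^2\bigr)=(a_1+b_2,\ a_2+b_1).
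\]
On a coset of $S_j$, $L_j'$ or $L_j''$, the digits $(a_2,b_2)$, $(a_1,a_2)$ or $(b_1,b_2)$, respectively, vary freely while the other digits are fixed. Hence \textit{$\pi_j$ is bijective on every coset of each of the three subgroups}. Put $\pi(g)=(\pi_0(g_0),\pi_1(g_1),\pi_2(g_2))$. This map takes $N^2$ values.

\subsection*{The tile}

A \textit{$j$-line} is a coset of the subgroup of order $\ell_j$ in $\Z_N$, and a \textit{$j$-block} is a coset of the subgroup of order $n_j$. Thus a $j$-block is a union of $m_j$ $j$-lines. For $t\in\Z_N$, let $\xi_j(t)\in\{0,\ldots,m_j-1\}$ be the residue of $t$ modulo $m_j$. Call $t$ \textit{$j$-special} if
\[
\xi_j(t)\leq2\qquad\text{and}\qquad\xi_0(t)+\xi_1(t)+\xi_2(t)\equiv j\pmod 3 .
\]
An element is $j$-special for at most one $j$, and the element $3$ is $j$-special for no $j$. All three functions $\xi_j$ are constant on every $i$-line, so it makes sense to call a line $j$-special. Each $j$-block contains exactly one $j$-special $j$-line.

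\begin{lem}\label{lem:f}
For each $j$ there is a map $f_j:\Z_N\to\Z_{n_j}$ such that
\begin{itemize}
\item[(i)] $f_j$ is bijective on every $j$-block;
\item[(ii)] $f_j$ is constant modulo $\ell_j$ on every $j$-line that is not $j$-special;
\item[(iii)] $f_j$ is constant on every $i$-line with $i\neq j$.
\end{itemize}
\end{lem}

\begin{proof}
On a given $j$-block we first assign the residues modulo $\ell_j$. Give distinct residues to the $\ell_j$ points of the $j$-special line. Divide the other $m_j-1$ lines into $\ell_j$ classes of equal size, and use one residue on each class, a different one for each. Every residue is now used at exactly $m_j$ points. Give these points distinct residues modulo $m_j$. This ensures (i) and (ii).

Identify each $j$-block with $\Z_{n_j}$ by reduction modulo $n_j$, and make the above choices depend only on the position of the $j$-special line. Then $f_j(t)$ depends only on $t\bmod n_j$ and on $\xi_0(t),\xi_1(t),\xi_2(t)$, which gives (iii).
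\end{proof}

\begin{defn}\label{defn:Btwo}
For $t\in\Z_N$, let $\beta_j(t)\in G_j$ be the element whose coordinates are the least nonnegative residues of $t$ and $f_j(t)$ modulo $n_j$, and let
\[
K_j(t)=
\begin{cases}
L_j', & \text{if $t$ is $(j+1)$-special},\\
L_j'', & \text{if $t$ is $(j+2)$-special},\\
S_j, & \text{otherwise}.
\end{cases}
\]
Put
\[
F_t=\sum_{j}\bigl(\beta_j(t)+K_j(t)\bigr),\qquad B=\bigcup_{t\in\Z_N}F_t .
\]
\end{defn}

On $F_t$ we have $x(g)=t$ and $y(g)\equiv f_j(t)\pmod{n_j}$. Each $F_t$ has $N^2$ elements, so $|B|=N^3$. The map $\pi$ is bijective on every translate of every $F_t$. By Lemma~\ref{lem:f}(iii),
\begin{equation}\label{eq:const}
\text{for $i\neq j$, the coset $\beta_i(t)+K_i(t)$ is the same for all $t$ on a $j$-line.}
\end{equation}

\begin{lem}\label{lem:forced}
The set $B$ is a tile. If $X\subseteq G$ has $N^3$ elements and no forbidden difference, then for each $j$ some $z\in X-X$ satisfies
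\begin{equation}\label{eq:z}
x(z)\equiv0\pmod{N/\ell_j},\qquad y(z)\not\equiv0\pmod{\ell_j}.
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda$ be either of the homomorphisms
\[
g\mapsto x(g),\qquad g\mapsto\bigl(x(g)\bmod N/n_j,\ y(g)\bmod n_j\bigr).
\]
Each takes $N$ values and vanishes on $U$. Each also takes different values on different sets $F_t$, the second by Lemma~\ref{lem:f}(i). For a map $\eta:G\to G$ that is constant on the cosets of $U$, put
\[
\Phi(g)=\bigl(\lambda(g),\ \pi(g-\eta(g))\bigr).
\]
On a translate $B+d$, the first entry determines which set $F_t+d$ contains $g$. On that set $\eta$ is constant, so the second entry determines $g$. Thus Lemma~\ref{lem:colour} applies, and $B$ is a tile.

If $z\notin U$ and $\lambda(z)=0$, we may choose $\eta(0)=0$ and $\eta(z)=z$. Then $\Phi(z)=\Phi(0)$, and $z$ is forbidden. Therefore $\lambda$ takes different values on different cosets of $U$ that meet $X$. On the other hand, $\Phi$ is injective on $X$ and takes only $N^2$ values on a coset of $U$, so $X$ meets at least $N$ cosets. It follows that $X$ meets exactly $N$ cosets, and that each of the two homomorphisms takes each of its values once on them.

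Consider the $n_j$ of these cosets on which $x\equiv0\pmod{N/n_j}$. On them $x$ runs once through a $j$-block, and $y$ runs once through the residues modulo $n_j$. Exactly $m_j$ of them have $y\equiv0\pmod{\ell_j}$. Since $\ell_j\nmid m_j$, the corresponding values of $x$ do not form a union of $j$-lines. Hence there are $g,g'\in X$ with $x(g),x(g')$ on one $j$-line and $y(g)\not\equiv y(g')\pmod{\ell_j}$. Take $z=g-g'$.
\end{proof}

\begin{lem}\label{lem:link}
Let $i\neq j$, and let $L\in\{L_i',L_i''\}$ be the subgroup $K_i(t)$ attached to the $j$-special elements $t$. If $z\in G$ satisfies~\eqref{eq:z} and $z_i\notin L$, then $z$ is forbidden.
\end{lem}

\begin{proof}
Write $\ell=\ell_j$. Since $z_i\notin L$, there is a map $\theta:G_i\to\Z_\ell$, constant on the cosets of $L$, with $\theta(0)=0$ and $\theta(z_i)\equiv-x(z)\pmod\ell$. Put $\eta(g)=z$ if $y(g)\equiv y(z)\pmod\ell$, and $\eta(g)=0$ otherwise. Define
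\[
\Phi(g)=\Bigl(x(g)\bmod N/\ell,\ \ \bigl(x(g)+\theta(g_i)\bigr)\bmod\ell,\ \ \pi(g-\eta(g))\Bigr).
\]
This is a map to a set of size $N^3$, and~\eqref{eq:z} gives $\Phi(z)=\Phi(0)$. By Lemma~\ref{lem:colour}, it remains to show that $\Phi$ is injective on each translate $B+d$.

Suppose that $g\in F_t+d$ and $g'\in F_{t'}+d$ have the same image. By the first entry, $t$ and $t'$ lie on one $j$-line. By~\eqref{eq:const}, $g_i$ and $g_i'$ lie in one coset of $K_i(t)$.

We claim that $\theta(g_i)=\theta(g_i')$. If the line is $j$-special, then $K_i(t)=L$ and the claim is immediate. If it is not, then $y(g)\equiv y(g')\pmod\ell$ by Lemma~\ref{lem:f}(ii), so $\eta(g)=\eta(g')$. Since $\pi_i$ is injective on cosets of $K_i(t)$, the third entry gives $g_i=g_i'$, and the claim follows.

The second entry now gives $t\equiv t'\pmod\ell$, so $t=t'$. Both points lie in $F_t+d$, where $\eta$ is constant, and the third entry gives $g=g'$.
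\end{proof}

\begin{prop}\label{prop:rigidtwo}
The tile $B$ of Definition~\ref{defn:Btwo} is rigid.
\end{prop}

\begin{proof}
Every element of prime order in $G$ lies in some $S_i$. The set $F_3$ is a coset of $S_0+S_1+S_2$, so (R1) holds.

Suppose that $X\subseteq G$ has $N^3$ elements, no forbidden difference, and a period $h$ of prime order, say $h\in S_i$. Choose $L\in\{L_i',L_i''\}$ with $h\notin L$. Put $j=i+1$ if $L=L_i'$, and $j=i+2$ if $L=L_i''$. By Lemma~\ref{lem:forced}, some $z\in X-X$ satisfies~\eqref{eq:z}. The element $z+h$ also lies in $X-X$, and it satisfies~\eqref{eq:z} because $h\in U$. At least one of $z_i$ and $z_i+h$ lies outside $L$. By Lemma~\ref{lem:link}, $z$ or $z+h$ is forbidden, a contradiction. This proves (R2).
\end{proof}

\begin{thm}\label{thm:two}
Let $N=30030$ and $m\geq6$. Then there is a factorization $\Z_{N^m}^{\,2}=A\oplus B$, with $|B|=N^3$, in which neither factor has a periodic replacement.
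\end{thm}

\begin{proof}
Let $\Gamma=\Z_{N^m}^{\,2}$. The subgroup $N^{m-3}\Gamma$ is isomorphic to $G$ and contains every element of prime order. Moreover $|B|^2=|G|=N^6\geq2^{12}$ and $|\Gamma|\geq|G|^2$. Apply Propositions~\ref{prop:red} and~\ref{prop:rigidtwo}.
\end{proof}

\begin{rem}\label{rem:cyclic}
The Coven--Meyerowitz conjecture asserts that every finite tile of the integers satisfies the cyclotomic divisibility condition (T2) of~\cite{CM}. Let $\Z_r=A\oplus B$. If $B$ satisfies (T2), then $A$ can be replaced by its \textit{standard set} $A^\flat$, and the same holds with the factors interchanged~\cite[Proposition~3.4]{LL}. For each prime $p\mid r$, one of $A^\flat$ and $B^\flat$ has, by its definition, the subgroup of order $p$ as a direct summand, and so is periodic. A cyclic counterexample to our question would therefore disprove the conjecture. By~\cite{CM}, condition (T2) holds for every tile whose size has at most two prime divisors. Hence all cyclic groups whose order has at most two prime divisors have the demi-Haj\'os property.
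\end{rem}

\section{Concluding Remarks and Open Problems}\label{sec:remarks}

Theorems~\ref{thm:p} and~\ref{thm:two} show that the demi-Haj\'os property fails among $p$-groups for every prime $p$, and among groups of rank two. Since a quasi-periodic factorization admits a periodic replacement, none of these factorizations is quasi-periodic. We have not classified the groups with the property, and the following cases seem the most natural to consider next.

\begin{prob}
For each prime $p$, determine the least rank of an abelian $p$-group without the demi-Haj\'os property. By Remark~\ref{rem:cyclic} and Theorem~\ref{thm:p} it lies between $2$ and $p^2-1$. For $p=2$ only rank two remains undecided.
\end{prob}

\begin{prob}
Does every elementary abelian group have the demi-Haj\'os property? In such a group the only tile satisfying {\rm(R1)} is the whole group, so a counterexample would need a different obstruction to periodic complements.
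\end{prob}

\begin{prob}
Find the least order of a group without the demi-Haj\'os property. Theorem~\ref{thm:p} gives the upper bound $2^{24}$, although the rigid tile behind that example already lies in $\Z_{16}^{\,3}$.
\end{prob}

\end{document}
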